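\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsthm,enumerate}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\fp}{{\mathfrak{p}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\lconj}[2]{{}^{#1}\!#2}
\let\wh=\widehat
\let\wt=\widetilde
\let\ol=\overline

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Lifting modules with an endo-permutation source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every module with an endo-permutation source for a finite group lifts from odd characteristic~$p$ to characteristic~$0$. In characteristic~$2$ this holds for abelian vertices, but it is false in general.
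\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. We fix a complete discrete valuation ring $\cO$ of characteristic~$0$, with maximal ideal~$\fp$ and residue field $k$ of characteristic~$p$, and we call $\cO$ \emph{unramified} if $\fp=p\cO$. The field $k$ is arbitrary unless otherwise stated. All modules are finitely generated, and $R$ stands for $\cO$ or~$k$. An $\cO G$-lattice $L$ is a \emph{lift} of the $kG$-module $\ol L:=L/\fp L$.

It is classical that $p$-permutation modules lift. So do endo-trivial modules, by Alperin \cite{AlpLift} for $p$-groups and by Lassueur, Malle and Schulte \cite{LMS} in general, and endo-permutation modules, by Bouc \cite{Bouc}. The closest earlier result is due to Lassueur and Th\'evenaz \cite[Theorem~4.2]{LT18}. It concerns Urfer's endo-$p$-permutation modules \cite{Urfer}, which in the indecomposable case are the modules whose source is an endo-permutation module with a $G$-stable class in the Dade group. Sources which are stable under fusion also underlie the lifting of Morita equivalences by Kessar and Linckelmann \cite{KL} and the recent resolutions of Huang \cite{Huang}. The same is true of Biland's Brauer-friendly modules \cite{Biland}, whose lifting has been considered by N.~Watanabe in work that we have not been able to consult.

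Lassueur and Th\'evenaz ask in \cite[Remark~4.3]{LT18} whether stability can be dropped, that is, whether all modules with an endo-permutation source lift. We prove that the answer is yes if $p$ is odd and no if $p=2$. More precisely, if $p$ is odd, or if the vertices are abelian, such a module lifts to a lattice with the same vertices and an endo-permutation source (Theorem~\ref{thm:main}). If $p$ is odd and $\cO$ is unramified, this lift is unique and is compatible with tensor products, restriction and induction (Theorem~\ref{thm:bij}). For $p=2$ we construct a module with an endo-permutation source, for an extension of $M_{11}$ by a group of order~$2^{12}$, which has no lift whatsoever (Theorem~\ref{thm:counter}). We also show that \cite[Theorem~4.2]{LT18} needs a correction when $p=2$: an endo-$2$-permutation module need not have an endo-$2$-permutation lift (Proposition~\ref{prop:correction}).

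As in \cite{LT18}, we use the classification of endo-permutation modules to lift the source, and then decompose the induced lattice. Without stability, however, endomorphisms of the induced module need not lift. The point is that it suffices to lift them modulo the Jacobson radical, and that this can be tested on $p$-subgroups. The test is Puig's local criterion for covering homomorphisms (see \cite[\S25]{The}), and we reprove the form of it that we need. The only local obstruction comes from linear characters of $p$-groups, and over an unramified ring these are all trivial unless $p=2$.

\section{Lattices with an endo-permutation source}

Let $P$ be a $p$-group. An $RP$-lattice $V$ is \emph{endo-permutation} if $\End_R(V)$ is a permutation $RP$-lattice, and it is \emph{capped} if moreover it has an indecomposable summand with vertex~$P$. We use the following results of Dade \cite{Dade} (see also \cite[\S\S28--29]{The}). The summands with vertex $P$ of a capped endo-permutation lattice are all isomorphic, and are called its \emph{cap}. Restrictions, duals and tensor products of capped endo-permutation lattices are capped endo-permutation lattices. The classes $[V]$ of these lattices, two of them being identified when their caps are isomorphic, form an abelian group $D_R(P)$ under~$\otimes_R$, in which $[V]^{-1}=[V^*]$.

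For $Q<P$, the kernel $\Omega_{P/Q}(R)$ of the augmentation $R[P/Q]\to R$ is a capped endo-permutation lattice \cite{AlpCon}. We need one deep fact.

\begin{thm}[{\cite[Theorem~7.7]{Bouc}, \cite[II, Theorem~12.5]{Dade}}]\label{thm:class}
If $p$ is odd or $P$ is abelian, then $D_k(P)$ is generated by the classes of the modules $\Omega_{P/Q}(k)$ with $Q<P$.
\end{thm}

The next lemma is known; compare \cite[\S3]{LT18} and \cite[\S2]{LT19}.

\begin{lem}\label{lem:caps}
Let $V$ and $V'$ be indecomposable capped endo-permutation $\cO P$-lattices.
\begin{enumerate}[\rm(a)]
\item The map $\End_{\cO P}(V)\to\End_{kP}(\ol V)$ is surjective, and $\ol V$ is an indecomposable endo-permutation module with vertex~$P$.
\item If $\ol V\cong\ol{V'}$, then $V'\cong V\otimes_\cO\lambda$ for some $\cO P$-lattice $\lambda$ of rank one.
\item If $p$ is odd or $P$ is abelian, then every indecomposable capped endo-permutation $kP$-module $S$ has dimension prime to~$p$ and has an endo-permutation lift.
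\end{enumerate}
\end{lem}

\begin{proof}
(a) The fixed points in a permutation lattice are spanned by orbit sums. Hence $\End_{\cO Q}(V)\to\End_{kQ}(\ol V)$ is surjective for every $Q\leq P$, and in particular $\End_{kP}(\ol V)$ is local. If the identity of $\ol V$ is a relative trace from~$Q$, then some automorphism of $V$ is also such a trace, so $Q=P$ by Higman's criterion.

(b) Let $\lambda$ be the cap of $V'\otimes_\cO V^*$. By (a), $\ol\lambda$ is the cap of the permutation module $\End_k(\ol V)$, so $\ol\lambda\cong k$. The lattices $V'$ and $V\otimes_\cO\lambda$ are indecomposable and have the same class in $D_\cO(P)$, so they are isomorphic.

(c) By Theorem~\ref{thm:class}, $S$ is the cap of a tensor product of modules $\Omega_{P/Q}(k)$ and their duals. This product has dimension $\pm1$ modulo~$p$, and its summands with a smaller vertex have dimension divisible by~$p$. So $p\nmid\dim S$. By (a), the cap of the corresponding product over $\cO$ lifts~$S$.
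\end{proof}

Write $\cE_R(G)$ for the class of $RG$-lattices all of whose indecomposable summands have an endo-permutation source.

\begin{rem}\label{rem:closure}
If $V$ is an endo-permutation $RP$-lattice, where $P\leq G$, then by Mackey's formula a source of an indecomposable summand of $\Ind_P^G(V)$ is a summand of a restriction of a conjugate of~$V$. Thus $\cE_R(G)$ consists of the summands of direct sums of such lattices $\Ind_P^G(V)$. It follows, again by Mackey's formula, that these classes are closed under direct sums, summands, duals, tensor products, restriction, induction and reduction modulo~$\fp$. They contain the $p$-permutation lattices. They also contain the \emph{endo-$p$-permutation} lattices, that is, those $L$ for which $\End_R(L)$ is a $p$-permutation lattice, because the restriction of such an $L$ to a Sylow $p$-subgroup is endo-permutation.
\end{rem}

\section{Controlling reduction modulo $\fp$ on $p$-subgroups}

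In this section $L$ is an $\cO G$-lattice, $A=\End_\cO(L)$, $B=\End_k(\ol L)$, and $f:A\to B$ is reduction modulo~$\fp$. For a $p$-subgroup $Q$ and $Q\leq H\leq G$, consider the ideals
$$B_Q^H=\tr_Q^H(B^Q)\qquad\text{and}\qquad B_{<Q}^H=\sum_{Q'<Q}B_{Q'}^H$$
of $B^H$, and similarly for~$A$. Put
$$K_Q=J(B^Q)+B_{<Q}^Q,\qquad B[Q]=B^Q/K_Q,\qquad A[Q]=\pi_Qf(A^Q),$$
where $\pi_Q:B^Q\to B[Q]$ is the quotient map. The group $N_G(Q)$ acts on the $k$-algebras $A[Q]\subseteq B[Q]$, with $Q$ acting trivially.

\begin{lem}\label{lem:trace}
We have $\tr_Q^G(K_Q)\subseteq J(B^G)+B_{<Q}^G$.
\end{lem}

\begin{proof}
Since $\tr_Q^G(B_{<Q}^Q)=B_{<Q}^G$, we need only consider the ideal $I=\tr_Q^G(J(B^Q))$ of~$B^G$. For $a\in J(B^Q)^n$ and $b\in J(B^Q)$, Mackey's formula gives
$$\tr_Q^G(a)\tr_Q^G(b)=\sum_{x\in[Q\backslash G/Q]}\tr_{Q\cap\lconj{x}{Q}}^G(a\cdot\lconj{x}{b}).$$
The terms with $x\in N_G(Q)$ lie in $\tr_Q^G(J(B^Q)^{n+1})$ and the others lie in $B_{<Q}^G$. Hence $I$ is nilpotent modulo $B_{<Q}^G$, and its image in the semisimple algebra $B^G/(J(B^G)+B_{<Q}^G)$ is zero.
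\end{proof}

Here is the version of Puig's criterion announced in the introduction.

\begin{prop}\label{prop:cover}
Suppose that $A[Q]=B[Q]$ for every $p$-subgroup $Q$ of~$G$. Then $f$ induces an isomorphism $A^G/J(A^G)\cong B^G/J(B^G)$. If $L$ is indecomposable, then $\ol L$ is indecomposable and has the same vertices as~$L$.
\end{prop}

\begin{proof}
Apply $\tr_Q^G$ to the equality $B^Q=f(A^Q)+K_Q$. Lemma~\ref{lem:trace} and induction on $|Q|$ give
\begin{equation}\label{eq:cover}
B_Q^G\subseteq f(A_Q^G)+J(B^G).
\end{equation}
Taking for $Q$ a Sylow $p$-subgroup, we see that $A^G\to B^G/J(B^G)$ is surjective, so its kernel contains $J(A^G)$. Conversely, every element of the kernel has a power in $A^G\cap\fp A=\fp A^G\subseteq J(A^G)$. As $A^G/J(A^G)$ has no non-zero nil ideal, the kernel equals $J(A^G)$.

If $A^G$ is local, then so is~$B^G$. In that case, if $1\in B_Q^G$, then $A_Q^G\not\subseteq J(A^G)$ by~\eqref{eq:cover}, so $1\in A_Q^G$. The converse is clear, and Higman's criterion shows that the vertices agree.
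\end{proof}

Now let $L\in\cE_\cO(G)$. Given a $p$-subgroup~$Q$, write
$$\Res_Q^G(L)=T_1^{m_1}\oplus\dots\oplus T_r^{m_r}\oplus L',$$
where the $T_i$ are pairwise non-isomorphic indecomposable lattices with vertex~$Q$ and every indecomposable summand of $L'$ has a smaller vertex. By Remark~\ref{rem:closure}, each $T_i$ is an endo-permutation lattice. Let $e_i\in A[Q]$ be the image of the projection onto~$T_i^{m_i}$.

\begin{lem}\label{lem:levi}
We have $\sum_ie_i=1$ and $A[Q]=\bigoplus_ie_iB[Q]e_i$. If the modules $\ol{T_i}$ are pairwise non-isomorphic, then $A[Q]=B[Q]$.
\end{lem}

\begin{proof}
The projection onto $L'$ lies in $A_{<Q}^Q$ by Higman's criterion, so $\sum_ie_i=1$. By Lemma~\ref{lem:caps}(a), each $\ol{T_i}$ is indecomposable and $e_iA[Q]e_i=e_iB[Q]e_i$. Recall that a non-isomorphism between indecomposable summands of $\Res_Q^G(\ol L)$ defines an element of $J(B^Q)$. If $i\neq j$, then by Nakayama's lemma no homomorphism $T_j\to T_i$ reduces to an isomorphism, so $e_iA[Q]e_j=0$. If $\ol{T_i}\not\cong\ol{T_j}$, then also $e_iB[Q]e_j=0$.
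\end{proof}

\begin{prop}\label{prop:odd}
If $p$ is odd and $\cO$ is unramified, then the conclusions of Proposition~\ref{prop:cover} hold for every $L\in\cE_\cO(G)$.
\end{prop}

\begin{proof}
If $\zeta\in\cO$ were a primitive $p$-th root of unity, we would have $p\cO=(1-\zeta)^{p-1}\cO\subseteq\fp^2$. So every $\cO Q$-lattice of rank one is trivial. By Lemma~\ref{lem:caps}(b) the $\ol{T_i}$ are pairwise non-isomorphic, and Lemma~\ref{lem:levi} gives $A[Q]=B[Q]$ for all~$Q$.
\end{proof}

When $p=2$ the inclusion $A[Q]\subseteq B[Q]$ can be strict. For abelian vertices we can work around this.

\begin{prop}\label{prop:abelian}
Let $p$ and $\cO$ be arbitrary. Let $L$ be an indecomposable $\cO G$-lattice with an abelian vertex $P$ and an endo-permutation source $V$ of determinant~$1$. Then $\ol L$ is indecomposable with vertex~$P$.
\end{prop}

\begin{proof}
We first prove, by induction on $|Q|$, that
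\begin{equation}\label{eq:small}
B_Q^G\subseteq J(B^G)\qquad\text{for all }Q<P.
\end{equation}
Put $N=N_G(Q)$ and $C=C_G(Q)$, so that $Q\leq C\trianglelefteq N$. By Mackey's formula, $\pi_Q\tr_Q^G=\tr_Q^N\pi_Q$ on~$B^Q$. Since $L$ has vertex~$P$, we have $A_Q^G\subseteq J(A^G)$. Therefore $\tr_Q^N(A[Q])=\pi_Qf(A_Q^G)$ is nilpotent.

Write $1=\tr_P^G(a)$ with $a\in A^P$, so that
$$1=\sum_{x\in[N\backslash G/P]}\tr_{N\cap\lconj{x}{P}}^N(\lconj{x}{a}).$$
If $Q\not\leq\lconj{x}{P}$, the corresponding term lies in $A_{<Q}^Q$. If $Q\leq\lconj{x}{P}$, then $\lconj{x}{P}\leq C$ because $P$ is abelian. Hence $1=\tr_C^N(c)$ in $A[Q]$ for some $c\in A[Q]^C$.

Consider the $N$-invariant ideal $I=\tr_Q^C(A[Q])$ of $A[Q]^C$. Its image in the semisimple quotient $A[Q]^C/J(A[Q]^C)$ is generated by an $N$-fixed central idempotent~$\varepsilon$. Let $y\in I$ map to~$\varepsilon$. Then $\tr_C^N(yc)$ maps to $\varepsilon$ as well, and it is nilpotent because it lies in $\tr_C^N(I)=\tr_Q^N(A[Q])$. So $\varepsilon=0$ and $I$ is nilpotent.

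Next consider the $N$-invariant ideal $I'=\tr_Q^C(B[Q])$ of $B[Q]^C$. An element of $C$ acts on $L$ as a unit of~$A^Q$, so it acts on $B[Q]$ as conjugation by a unit of~$A[Q]$. By Lemma~\ref{lem:levi} the $e_i$ are central in $A[Q]$, hence fixed by~$C$, and
$$e_iI'e_i=\tr_Q^C(e_iB[Q]e_i)\subseteq I.$$
Let $\varepsilon'$ be the central idempotent generating the image of $I'$ in $B[Q]^C/J(B[Q]^C)$. Each $\varepsilon'e_i$ is an idempotent in the image of $e_iI'e_i$, so it is zero. Thus $\varepsilon'=0$ and $I'$ is nilpotent.

It follows that $\pi_Q(B_Q^G)=\tr_C^N(I')\subseteq I'$ is nilpotent, say $(B_Q^G)^n\subseteq K_Q$. Lemma~\ref{lem:trace} and the induction hypothesis now give
$$(B_Q^G)^{n+1}=\tr_Q^G\bigl((B_Q^G)^nB^Q\bigr)\subseteq\tr_Q^G(K_Q)\subseteq J(B^G),$$
which proves~\eqref{eq:small}.

The indecomposable summands of $\Res_P^G(L)$ with vertex $P$ are $N_G(P)$-conjugates of~$V$. They have determinant~$1$, and rank prime to $p$ by Lemma~\ref{lem:caps}(c). If two of them have isomorphic reductions, they differ by a rank one lattice~$\lambda$, and comparing determinants shows that $\lambda$ is trivial. So $A[P]=B[P]$ by Lemma~\ref{lem:levi}. Using Lemma~\ref{lem:trace} and~\eqref{eq:small}, we obtain
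$$B^G=B_P^G=f(A_P^G)+\tr_P^G(K_P)\subseteq f(A^G)+J(B^G).$$
Since $A^G$ is local, so is~$B^G$. Thus $\ol L$ is indecomposable, and its vertex is $P$ by~\eqref{eq:small}.
\end{proof}

\section{Lifting $kG$-modules with an endo-permutation source}

\begin{thm}\label{thm:main}
Let $M$ be an indecomposable $kG$-module with vertex $P$ and endo-permutation source~$S$. Suppose that $p$ is odd or that $P$ is abelian. Then $M$ lifts to an indecomposable $\cO G$-lattice with vertex~$P$ which has an endo-permutation lift of $S$ as a source.
\end{thm}

\begin{proof}
By Cohen's structure theorem \cite[\S29]{Mat}, $\cO$ contains an unramified complete discrete valuation ring $\cO_0$ with the same residue field. By Lemma~\ref{lem:caps}(c), $S$ has an endo-permutation lift $\wh S$ over~$\cO_0$, of rank prime to~$p$. Tensoring with a suitable power of its determinant, we may assume that $\wh S$ has determinant~$1$.

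Since $M$ is a summand of $\Ind_P^G(S)$, there is an indecomposable summand $L$ of $\Ind_P^G(\wh S)$ such that $M$ is a summand of~$\ol L$. The lattice $L$ is not projective relative to a proper subgroup of~$P$, because $M$ is not. So $L$ has vertex $P$ and source~$\wh S$. By Proposition~\ref{prop:odd} if $p$ is odd, and by Proposition~\ref{prop:abelian} if $P$ is abelian, $\ol L$ is indecomposable. Hence $\ol L\cong M$.

Finally, $\cO\otimes_{\cO_0}L$ lifts~$M$, so it is indecomposable. It is a summand of $\Ind_P^G(\cO\otimes_{\cO_0}\wh S)$, and as before it has vertex $P$ and source $\cO\otimes_{\cO_0}\wh S$.
\end{proof}

\begin{thm}\label{thm:bij}
Suppose that $p$ is odd and $\cO$ is unramified. Then reduction modulo $\fp$ induces a bijection from the isomorphism classes in $\cE_\cO(G)$ to those in $\cE_k(G)$, which preserves indecomposability and vertices. Its inverse commutes with direct sums, duals, tensor products, restriction and induction, and it sends endo-$p$-permutation modules to endo-$p$-permutation lattices.
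\end{thm}

\begin{proof}
The map is surjective by Theorem~\ref{thm:main}, and it preserves indecomposability and vertices by Proposition~\ref{prop:odd}. Let $L_1,L_2\in\cE_\cO(G)$ be indecomposable and non-isomorphic. By Proposition~\ref{prop:odd} applied to $L_1\oplus L_2$, the quotient of $\End_{kG}(\ol{L_1}\oplus\ol{L_2})$ by its radical is a product of two division rings. Hence $\ol{L_1}\not\cong\ol{L_2}$, and injectivity follows from the Krull--Schmidt theorem.

The operations listed commute with reduction and preserve the classes $\cE_\cO$, so they commute with the inverse bijection. Finally, let $L\in\cE_\cO(G)$ be such that $\End_k(\ol L)$ is a $p$-permutation module. This module has a $p$-permutation lift, and it also has the lift $\End_\cO(L)$. Both lie in $\cE_\cO(G)$, so they are isomorphic.
\end{proof}

\begin{rem}
Extending scalars from $\cO_0$ to $\cO$, we recover \cite[Theorem~4.2]{LT18} for odd~$p$. Theorem~\ref{thm:bij} itself fails if $\cO$ contains a primitive $p$-th root of unity, since the trivial module for a group of order $p$ then has $p$ lifts.
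\end{rem}

\section{Counterexamples in characteristic $2$}

From now on $p=2$. Our first aim is to construct a module on which a central involution acts non-trivially, but whose dimension is too small for this to happen in characteristic~$0$. We obtain it by removing a summand from an induced module, by means of the following observation.

\begin{lem}\label{lem:split}
Let $Z\trianglelefteq G$, and let $U_1\subseteq U_2\subseteq U$ be $kG$-modules such that $Z$ acts trivially on $U_2$ and on $U/U_1$. If $X$ is a projective $k[G/Z]$-module which is a summand of $U_2/U_1$, then $X$ is a summand of~$U$.
\end{lem}

\begin{proof}
As a $k[G/Z]$-module, $X$ is both projective and injective. So the inclusion $X\to U_2/U_1$ lifts to~$U_2$, and the projection $U_2/U_1\to X$ extends to $U/U_1$. The composite $X\to U_2\to U\to U/U_1\to X$ is the identity.
\end{proof}

Assume that $k$ is algebraically closed. Let $\Gamma=M_{11}$, let $\wt H=\SL_2(11)$ with centre $\langle z\rangle$, and let $H=\wt H/\langle z\rangle=\PSL_2(11)$. We use the following facts from \cite{Atlas,BrAtlas}.
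\begin{enumerate}[\rm(i)]
\item The group $\Gamma$ is perfect and has trivial Schur multiplier. It acts $3$-transitively on $\Pi=\{1,\dots,12\}$, and we may identify the stabiliser of $1$ with~$H$.
\item The group $H$ has two complex conjugate irreducible characters of degree~$5$, which are interchanged by $\PGL_2(11)$. They reduce modulo $2$ to non-isomorphic simple modules $Y$ and~$Y^*$. The reduction of the Steinberg character has composition factors $k$, $Y$, $Y^*$.
\item Every irreducible character of $\wt H$ which is non-trivial on $z$ has degree at least~$6$. One of them, $\psi$, has degree $6$ and its reduction has composition factors $k$ and~$Y$.
\item Each of the two characters in (ii) is a constituent of the restriction of an irreducible character of $\Gamma$ of degree~$16$. The latter has $2$-defect zero, since $|\Gamma|=16\cdot495$.
\end{enumerate}

\begin{lem}\label{lem:seven}
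There is a $k\wt H$-module $U$ of dimension~$7$, with submodules $U_1\subseteq U_2$, such that:
\begin{enumerate}[\rm(a)]
\item $z$ acts non-trivially on $U$ but trivially on $U_2$ and on $U/U_1$, and $U_2/U_1\cong Y$;
\item the restriction of $U$ to a Sylow $2$-subgroup is a direct sum of two endo-permutation modules.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the ring of Witt vectors of~$k$. The values of $\psi$ lie in $\mathbb{Q}(\sqrt{-11})$, which is unramified at~$2$, and $\psi$ has multiplicity one in the rational representation induced from the quadratic character of a Borel subgroup. So $\psi$ is afforded by a $W\wt H$-lattice~$\Lambda$. We may assume that there is a surjection $\varphi:\Lambda\to k$ onto the trivial module: otherwise $\Lambda/2\Lambda$ has a trivial submodule, and we replace $\Lambda$ by its preimage. Put
$$\wh U=\{(v,w)\in\Lambda\oplus W\mid \varphi(v)=w+2W\},\qquad U=\wh U/2\wh U.$$
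Then $(1+z)\wh U=0\oplus2W$. This is not contained in $2\wh U$, because $(0,1)\notin\wh U$. So $1+z$ has rank one on~$U$. Let $U_1$ be its image and $U_2$ its kernel. The composition factors of $U$ are $k$, $k$, $Y$, and (a) follows.

Let $\wt D\cong Q_8$ be a Sylow $2$-subgroup of~$\wt H$, and let $D$ be its image in~$H$. We claim that $\Res_D^H(Y)$ has a summand~$kD$. The group $D$ acts freely on the $12$ points of the projective line over $\mathbb{F}_{11}$, so $\sigma=\sum_{d\in D}d$ has rank $3$ on the corresponding permutation module. Hence $\sigma$ is non-zero on the $10$-dimensional subquotient formed by the vectors of sum zero modulo the constants. By (ii) this subquotient has composition factors $Y$ and~$Y^*$. It is a module for $\PGL_2(11)$, which interchanges them, so it is isomorphic to $Y\oplus Y^*$. Thus one of $Y$, $Y^*$ has a non-zero free summand on restriction to~$D$, and by duality both do.

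By Lemma~\ref{lem:split}, $\Res_{\wt D}^{\wt H}(U)\cong kD\oplus S$ with $\dim S=3$. Since $z$ acts non-trivially on~$S$, the restriction of $S$ to $\langle z\rangle$ is $k\oplus k\langle z\rangle$. As $\dim S$ is odd, $\End_k(S)\cong k\oplus F$ for some module~$F$, and $F$ is then free over $\langle z\rangle$. This is the only non-trivial elementary abelian subgroup of~$\wt D$, so $F$ is free by Chouinard's theorem \cite{Cho}. Hence $S$ is endo-trivial, which proves~(b).
\end{proof}

We now define the group. Choose $t_i\in\Gamma$ with $t_i(1)=i$ and $t_1=1$, and put $h_i(\gamma)=t_{\gamma(i)}^{-1}\gamma t_i\in H$ for $\gamma\in\Gamma$. Then $h_i(\gamma\delta)=h_{\delta(i)}(\gamma)h_i(\delta)$. Let $G$ be the set of all $(\gamma;(x_i)_{i\in\Pi})$, where $\gamma\in\Gamma$ and $x_i\in\wt H$ maps to $h_i(\gamma)$, with the product
$$(\gamma;(x_i))\,(\delta;(y_i))=(\gamma\delta;(x_{\delta(i)}y_i)).$$
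The projection $G\to\Gamma$ is surjective with kernel $E=\langle z\rangle^{12}$, and $\Gamma$ acts on $E$ by permuting the coordinates. The element $z_0=(1;(z,\dots,z))$ is central in~$G$. Let $G_1$ be the preimage of $H$ in~$G$. The map $\rho:G_1\to\wt H$ given by $(\gamma;(x_i))\mapsto x_1$ is a surjective homomorphism. It induces the identity $G_1/E\to H$, and $\rho(z_0)=z$.

\begin{lem}\label{lem:degree}
If $\chi$ is an ordinary irreducible character of $G$ with $\chi(z_0)=-\chi(1)$, then $\chi(1)\geq72$.
\end{lem}

\begin{proof}
For $\Delta\subseteq\Pi$, let $\mu_\Delta$ be the linear character of $E$ which is non-trivial exactly on the factors indexed by~$\Delta$. Then $\chi$ lies over some $\mu_\Delta$ with $|\Delta|$ odd. The group $G/\ker\mu_\Pi$ is a central extension of $\Gamma$ by a group of order~$2$, and it splits by~(i). So $\mu_\Pi$ extends to a linear character of~$G$. Multiplying $\chi$ by this character replaces $\Delta$ by its complement, so we may assume that $|\Delta|\in\{1,3,5\}$.

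By Clifford's theorem, $\chi(1)$ is a multiple of the length $b$ of the $\Gamma$-orbit of~$\Delta$. If $|\Delta|=3$, then $b=220$. If $|\Delta|=5$, count the points and the pairs of points contained in the members of the orbit. By $2$-transitivity, $12\mid5b$ and $66\mid10b$, so $132\mid b$. If $|\Delta|=1$, we may take $\Delta=\{1\}$. Then $\chi$ is induced from an irreducible character of $G_1$ lying over~$\mu_\Delta$. Since $\ker\mu_\Delta=\ker\rho$, this is a character of $\wt H$ which is non-trivial on~$z$. By (iii), $\chi(1)\geq12\cdot6$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $k$ be algebraically closed of characteristic~$2$, and let $G$ be the group above. There is an indecomposable $kG$-module $M$ with an endo-permutation source, of dimension at most~$68$, which does not lift to an $\cO G$-lattice for any choice of $\cO$ with residue field~$k$.
\end{thm}

\begin{proof}
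Regard the module $U$ of Lemma~\ref{lem:seven} as a $kG_1$-module via~$\rho$, and put $T=\Ind_{G_1}^G(U)$, of dimension~$84$. The restriction of $U$ to the Sylow $2$-subgroup $\rho^{-1}(\wt D)$ of $G_1$ is a direct sum of endo-permutation modules. So $T\in\cE_k(G)$ by Remark~\ref{rem:closure}.

Let $T_j=\Ind_{G_1}^G(U_j)$ for $j=1,2$. Since $E$ is normal in $G$ and $\rho(E)=\langle z\rangle$, the group $E$ acts trivially on $T_2$ and on $T/T_1$. Moreover $T_2/T_1\cong\Ind_H^\Gamma(Y)$. By (iv) and Frobenius reciprocity, this module has a composition factor $X$ of dimension $16$ which is a projective $k\Gamma$-module, and therefore a summand. By Lemma~\ref{lem:split}, $T\cong X\oplus T'$ with $\dim T'=68$.

The element $z_0$ acts non-trivially on $T$ and trivially on~$X$. Hence it acts non-trivially on some indecomposable summand $M$ of~$T'$, and $M$ has an endo-permutation source. On a lift of~$M$, the element $z_0$ would again act non-trivially. The character of this lift would then have an irreducible constituent $\chi$ with $\chi(z_0)=-\chi(1)$ and $\chi(1)\leq68$, contrary to Lemma~\ref{lem:degree}.
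\end{proof}

Our second example concerns endo-$2$-permutation modules. Here $k$ and $\cO$ are again arbitrary, with $p=2$.

\begin{prop}\label{prop:correction}
There are a finite group $G$ and an indecomposable endo-$2$-permutation $kG$-module $M$, with elementary abelian vertex of order~$8$, such that no lift of $M$ is an endo-$2$-permutation lattice.
\end{prop}

\begin{proof}
Let $P$ be elementary abelian of order~$8$, and let $E_1,\dots,E_7$ be its subgroups of order~$4$. Form the $P$-set consisting of $2i$ copies of $P/E_i$ for each~$i$, together with $18-\sum_{i:\,C\leq E_i}i$ copies of $P/C$ for each subgroup $C$ of order~$2$. Let $G$ be the symmetric group on this set, so that $P\leq G$. Every involution of $P$ has $72$ fixed points, and $E_i$ has $4i$ fixed points. Thus the involutions of $P$ are all conjugate in~$G$, while the $E_i$ are pairwise non-conjugate. In particular $N_G(P)$ normalises each~$E_i$, and so centralises~$P$.

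Fix an involution $c\in P$ and let $S=\Omega_{P/\langle c\rangle}(k)$, which is indecomposable of dimension~$3$. For $x\in G$ and $Q=P\cap\lconj{x}{P}$, we claim that $\Hom_k(S,\lconj{x}{S})$ is a permutation $kQ$-module. This is clear if $Q=P$, and if $|Q|\leq2$ every $kQ$-module is a permutation module. If $|Q|=4$, then $x$ normalises~$Q$. In this case $\Res_Q^P(S)$ is either the permutation module $k\oplus k[Q/\langle c\rangle]$ or the $x$-invariant endo-permutation module $\Omega_{Q/1}(k)$, and the claim follows. By Mackey's formula, $\End_k(\Ind_P^G(S))$ is a permutation module. Choose an indecomposable summand $M$ of $\Ind_P^G(S)$ such that $S$ is a summand of $\Res_P^G(M)$. Then $M$ is an endo-$2$-permutation module with vertex~$P$.

Suppose that $L$ is an endo-$2$-permutation lift of~$M$. Then $\Res_P^G(L)$ is a capped endo-permutation lattice. By Lemma~\ref{lem:caps}, its cap lifts $S$ and has the form $\Omega_{P/\langle c\rangle}(\cO)\otimes_\cO\lambda$ for a linear character $\lambda$ of~$P$. For an involution $u\in P$, the cap of $\Res_{\langle u\rangle}^G(L)$ reduces to~$k$, so $u$ acts on it by a sign. The involutions of $P$ are conjugate in~$G$, so this sign $\epsilon$ does not depend on~$u$.

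The restriction of $\Omega_{P/\langle c\rangle}(\cO)$ to $\langle u\rangle$ is trivial if $u=c$, and otherwise it is the direct sum of the sign lattice and $\cO\langle u\rangle$. Hence $\epsilon=\lambda(c)$, and $\epsilon=-\lambda(u)$ for $u\neq c$. Now multiply over the three involutions of a subgroup~$E_i$. We find $\epsilon^3=1$ if $c\in E_i$ and $\epsilon^3=-1$ if $c\notin E_i$, a contradiction.
\end{proof}

\begin{rem}
Proposition~\ref{prop:correction} shows that Theorem~4.2 of \cite{LT18}, and with it Lemma~4.1 there, does not hold as stated when $p=2$. The proof of that lemma treats the property of having determinant~$1$ as a property of a class in the Dade group. This is legitimate for odd~$p$, but a permutation lattice for a $2$-group can have non-trivial determinant. The latter phenomenon is pointed out in \cite[\S3]{LT19}, although we have not seen this consequence recorded. The argument of \cite{LT18} remains valid whenever the class of the source has a $G$-stable preimage in $D_\cO(P)$.

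The module of Proposition~\ref{prop:correction} does lift to a lattice with an endo-permutation source, by Theorem~\ref{thm:main}. We do not know whether every endo-$2$-permutation module with non-abelian vertices has a lift of some kind.
\end{rem}

\end{document}
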